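\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\newtheorem{mainproposition}[maintheorem]{Proposition}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[One Hard Sard set suffices]{One Hard Sard set suffices: sharp decompositions of Lipschitz mappings into metric spaces}
\author{Claude}
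\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n,m\geq 1$, and let $f$ be a $1$-Lipschitz mapping of $[0,1]^{n+m}$ into a metric space, with image of $\HH^n$-measure at most $1$. David and Schul showed that, outside a set of mapping content less than $\gamma$, the cube splits into boundedly many pieces, on each of which $f$ is a projection in suitable global bi-Lipschitz coordinates. We prove that one piece is always enough, and that the bi-Lipschitz constants can be taken to be $\exp(C\gamma^{-(m+1)})$. This bound is optimal up to the value of $C$, in all dimensions and already for Euclidean targets.
\end{abstract}
\maketitle

\section{Introduction}

This paper gives a sharp form of the main theorem of David and Schul \cite{DS}. We show that a Lipschitz mapping which lowers dimension becomes a projection, on all but a small ``garbage set'', after a \emph{single} bi-Lipschitz change of coordinates. We also determine how the distortion of this change of coordinates depends on the size of the garbage set.

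We first recall the setting.

\subsection{Background}
Jones \cite{Jo}, and Schul \cite{Sc} for metric targets, proved that the domain of a Lipschitz mapping on a cube consists of a controlled number of bi-Lipschitz pieces and a set with small image. When the mapping lowers dimension, the model for a good piece is instead the projection
$$\pi\colon \RR^n\times\RR^m\to\RR^n,\qquad \pi(x,y)=x.$$
Kaufman's rank-one mapping of a cube onto a square \cite{Ka} shows that the remainder need not then have small image. Azzam and Schul \cite{AS} introduced a suitable substitute. We use the following two definitions in the form given to them in \cite{DS}. Throughout, $Q_0=[0,1]^{n+m}$, $X$ is a metric space, and $f\colon Q_0\to X$ is $1$-Lipschitz.

\begin{definition}
The \emph{mapping content} of $A\subseteq Q_0$ is
$$\HH^{n,m}_\infty(f,A)=\inf\sum_i \HH^n_\infty(f(Q_i))\,\ell(Q_i)^m .$$
Here $\ell$ is side length, and $\{Q_i\}$ ranges over the covers of $A$ by dyadic subcubes of $Q_0$ with disjoint interiors.
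\end{definition}

\begin{definition}\label{def:HS}
A set $E\subseteq Q_0$ is a \emph{Hard Sard set} for $f$, with constant $C_{Lip}$, if there is a $C_{Lip}$-bi-Lipschitz homeomorphism $g$ of $\RR^n\times\RR^m$ such that $F=f\circ g^{-1}$ has these properties on $g(E)$:
\begin{enumerate}[(i)]
\item $F(x,y)=F(x',y')$ exactly when $x=x'$;
\item $(x,y)\mapsto (F(x,y),y)$ is $C_{Lip}$-bi-Lipschitz.
\end{enumerate}
\end{definition}

Azzam and Schul proved that if $\HH^n(f(Q_0))\le 1$ and the mapping content of $Q_0$ is bounded below, then there is a Hard Sard set whose measure is bounded below. They asked whether such sets exhaust the cube, and David and Schul answered as follows.

\begin{theorem}[\cite{DS}, Theorem A]\label{thm:DS}
Suppose that $\HH^n(f(Q_0))\leq 1$ and $\gamma>0$. Then $f$ has Hard Sard sets $E_1,\dots,E_M$ with
$$\HH^{n,m}_\infty\big(f,Q_0\setminus (E_1\cup\dots\cup E_M)\big)<\gamma,$$
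where $M$ and $C_{Lip}$ are bounded in terms of $n$, $m$ and $\gamma$.
\end{theorem}

No explicit bounds are given in \cite{DS}, and the proof multiplies the number of pieces at several stages. Earlier results for regular mappings between Euclidean spaces are due to David and Semmes \cite{DSe}, and a qualitative implicit function theorem to Haj\l asz and Zimmerman \cite{HZ}. The later papers \cite{EH,DS2} study mappings whose content is zero or small.

\subsection{New results}
From now on $n,m\geq 1$. Our main result is that Theorem \ref{thm:DS} holds with $M=1$.

\begin{maintheorem}\label{thm:main}
Suppose that $\HH^n(f(Q_0))\leq V$, where $1\le V<\infty$, and let $0<\gamma<1$. Then there are a compact set $E\subseteq Q_0$, an $L$-bi-Lipschitz homeomorphism $g$ of $\RR^{n+m}$, and an $L$-bi-Lipschitz mapping $\Phi\colon \pi(g(E))\to X$ such that
$$ f=\Phi\circ\pi\circ g \ \text{ on } E, \qquad \HH^{n,m}_\infty(f,Q_0\setminus E)<\gamma,$$
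and
$$L\leq V^{C}\exp\big(C\gamma^{-(m+1)}\big).$$
The constant $C$ depends only on $n$ and $m$.
\end{maintheorem}

Since $f\circ g^{-1}(x,y)=\Phi(x)$, the set $E$ is a Hard Sard set with constant $2L$. The dependence on $\gamma$ cannot be improved, even if a fixed larger number of pieces is allowed.

\begin{maintheorem}\label{thm:sharp}
There is $c=c(n,m)>0$ such that for each $0<\gamma<c$ some $1$-Lipschitz $f\colon Q_0\to\RR^n$ with $\HH^n(f(Q_0))\le1$ has the following property. If $E_1,\dots,E_M$ are Hard Sard sets with constant $C_{Lip}$, and the rest of $Q_0$ has mapping content less than $\gamma$, then
$$M\,C_{Lip}\geq \exp\big(c\gamma^{-(m+1)}\big).$$
\end{maintheorem}

\begin{remark}
Theorem \ref{thm:main} fails when $m=0$. In that case $f$ is injective on each Hard Sard set. For the fold $x\mapsto(|x_1-\frac12|,x_2,\dots,x_n)$, such a set omits half of the cube, and mapping content is comparable to measure. Some dependence on $V$ is also unavoidable, by \cite[Proposition 10.1]{DS}.
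\end{remark}

\subsection{The four main propositions in the proof of Theorem \ref{thm:main}}
We keep the outline of \cite{AS,DS}: supplement $f$ by $m$ further coordinates, identify its image with a subset of $\RR^n$, and extend the resulting map. Each step must now be done with one piece and with sharp or polynomial losses.

In place of quantitative differentiation we use averaged Jacobians. Call $w\colon Q_0\to\RR^k$ \emph{admissible} if each of its components has the form $\varphi\circ f$ with $\varphi\colon X\to\RR$ $1$-Lipschitz. For a set $I$ of $k$ coordinates, let $J_Iw$ be the corresponding minor of $Dw$; note that $|J_Iw|\le1$. Writing $\av{\cdot}_Q$ for the average over a cube $Q$, set
$$v_k(Q)=\sup_{w,I}|\av{J_Iw}_Q|,\qquad v_0(Q)=1,\qquad \theta(Q)=\frac{\HH^n_\infty(f(\frac12Q))}{\ell(Q)^n}.$$
In Kaufman's example $v_n$ vanishes identically although the image is large. The next result says how often this can happen, and it is the source of the exponent $m+1$.

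\begin{mainproposition}\label{prop:packing}
There is $C_0=C_0(n,m)$ such that, for every $\delta>0$,
$$\sum_{Q:\ v_n(Q)\leq\delta}\big(\theta(Q)-C_0\delta\big)_+\,|Q|\leq C_0\,\delta^{-m},$$
where the sum is over dyadic subcubes of $Q_0$.
\end{mainproposition}

From this we obtain a one-piece version of \cite[Proposition D]{DS}. It needs no assumption on the size of the image.

\begin{mainproposition}\label{prop:supplement}
For $0<\gamma<1$ there are a compact set $E\subseteq Q_0$ with $\HH^{n,m}_\infty(f,Q_0\setminus E)<\gamma$, and a map $(p,h)$ from $E$ to the unit ball of $\RR^n\times\RR^m$, such that both $(p,h)$ and $(f,h)$ are $\exp(C\gamma^{-(m+1)})$-bi-Lipschitz on $E$.
\end{mainproposition}

The remaining two steps do not involve $f$, and cost only a power of the constants that enter them.

\begin{mainproposition}\label{prop:embedding}
Let $N\geq2$. Suppose that a metric space $Y$ of diameter at most $N$ is the union of at most $N$ compact sets, each having an $N$-bi-Lipschitz embedding into $\RR^n$. Then some compact $Y'\subseteq Y$ with $\HH^n(Y\setminus Y')\leq 1/N$ has an $N^{C(n)}$-bi-Lipschitz embedding into $\RR^n$.
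\end{mainproposition}

\begin{mainproposition}\label{prop:extension}
Let $d,N\geq2$, and let $g\colon E\to g(E)$ be an $N$-bi-Lipschitz map between compact subsets of $B(0,N)\subseteq\RR^d$. Then there is an $N^{C(d)}$-bi-Lipschitz homeomorphism $G$ of $\RR^d$ such that
$$G^{-1}(g(x))\in x+\RR e_d$$
for all $x\in E$ outside a set of measure at most $1/N$.
\end{mainproposition}

One coordinate has to be left free in Proposition \ref{prop:extension}, because $g$ may preserve orientation on one half of $E$ and reverse it on the other.

\begin{remark}
The closest predecessors of Proposition \ref{prop:extension} are \cite[Theorem II]{AS}, which uses many pieces, and the theorem of David, Romney and Schul \cite{DRS}, which gives one piece when $g$ is bi-Lipschitz on a whole cube. Like those papers, we work with regions where $g$ is almost affine. Extending a map by moving small balls, scale by scale, appears in \cite{Mac,MS}. The $BV$ estimate for fibers in Section \ref{sec:pieces} is due to Jerrard and Soner \cite{JS} and Ambrosio and Kirchheim \cite{AK}. Random radii and random orderings are standard devices for partitioning metric spaces; see \cite{CKR}.
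\end{remark}

\subsection{Structure of the paper}
Section \ref{sec:prelim} fixes notation. Proposition \ref{prop:packing} is proved in Section \ref{sec:packing}, Proposition \ref{prop:supplement} in Sections \ref{sec:pieces} and \ref{sec:supplement}, and Propositions \ref{prop:embedding} and \ref{prop:extension} in Sections \ref{sec:embedding} and \ref{sec:extension}. The two theorems are proved in Sections \ref{sec:main} and \ref{sec:sharp}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We put $d=n+m$, and write $|z-z'|$ for the distance in any metric space. The space $X\times\RR^m$ carries the maximum metric. The letters $C,c$ and the symbols $\lesssim$, $\approx$, $O(\cdot)$ refer to positive constants that depend only on $n$ and $m$ and may change from line to line. Lebesgue measure is $|\cdot|$.

Cubes have sides parallel to the axes and are closed unless we say otherwise. The center of $Q$ is $c_Q$, and $tQ$ is the concentric cube of side $t\ell(Q)$. Cubes with disjoint interiors are \emph{almost disjoint}. The family of dyadic subcubes of $Q_0$ is $\Delta$.

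\subsection{Quoted results}
Mapping content is countably subadditive, and
\begin{equation}\label{eq:content}
\HH^{n,m}_\infty(f,A)\lesssim |A|;
\end{equation}
see \cite[Lemmas 3.2 and 3.4]{DS}. Besides standard real analysis, we use the following three theorems.

\emph{Frostman's lemma} (Howroyd; see \cite[8.16 and 8.17]{Ma}). A compact metric space $Z$ carries a Borel measure of mass $\gtrsim\HH^n_\infty(Z)$ that gives each set $A$ measure at most $(\diam A)^n$.

\emph{Brenier's theorem} \cite{Br}. Let $\nu$ be a finite measure on $B(0,R)\subseteq\RR^n$, and let $\Omega$ be a cube of volume $\nu(\RR^n)$. Then there is an $R$-Lipschitz convex function $U$ on $\RR^n$ whose gradient pushes Lebesgue measure on $\Omega$ forward to $\nu$.

\emph{The Meir--Moser theorem} \cite{MM}. Finitely many cubes in $\RR^n$ of side at most $x<a$, with total volume at most $(a-x)^n$, can be packed almost disjointly into a cube of side $a$.

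\section{Cubes with large image and small Jacobians}\label{sec:packing}

Here we prove Proposition \ref{prop:packing}. Since $\theta\lesssim1$, we may assume that $\delta\leq1$ is a power of $2$.

\subsection{Switching cubes}
Fix $1\leq k\leq n$ and $a\in\{1,\frac12,\frac14,\dots\}$. Going down from $Q_0$, we label some cubes $R\in\Delta$ by pairs $(w,I)$, with $w$ admissible and $|I|=k$. If the parent of $R$ has label $(w,I)$ and $\av{J_Iw}_R\geq a/2$, then $R$ inherits this label. Otherwise, if $v_k(R)>a$, we give $R$ a new label with $\av{J_Iw}_R>a$. In the remaining case $R$ has no label. Thus
\begin{equation}\label{eq:label}
v_k(R)>a\ \Longrightarrow\ R\text{ is labelled}\ \Longrightarrow\ v_k(R)\geq a/2.
\end{equation}
Let $\mathcal S_{k,a}$ consist of the cubes that receive a new label, together with those that fail to inherit the label of a labelled parent.

Suppose that $R$ receives a new label, and let $R_i$ be the maximal proper subcubes that fail to inherit it. Then $a|R|\leq\frac a2|R|+|R\setminus\bigcup R_i|$. The sets $R\setminus\bigcup R_i$ belonging to different $R$ are disjoint up to null sets. Hence
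$$\sum_{S\in\mathcal S_{k,a}}|S|\leq 4/a.$$

For $\lambda\in\{2,4,8,\dots\}$, let $\omega_\lambda(S)$ be the sum of $a$ over the pairs $(k,a)$ with $a\geq\lambda^{-2}$ and $S\in\mathcal S_{k,a}$. Then
\begin{equation}\label{eq:omega}
\sum_S\omega_\lambda(S)|S|\lesssim\log\lambda,\qquad \sum_{\omega_\lambda(S)>0}|S|\lesssim\lambda^2\log\lambda .
\end{equation}
Given $Q\in\Delta$, write $t_S=\ell(S)/\ell(Q)$ for dyadic $S\subsetneq Q$. Call $S$ \emph{$\lambda$-large} if $\omega_\lambda(S)>0$ and $t_S\geq\delta\lambda^3$. Put
$$e_\lambda=\sum_{\delta\lambda^{-2}\leq t_S<\delta\lambda^3}\omega_\lambda(S)\mathbf 1_S,\qquad \cE_\lambda(Q)=(\delta\lambda)^{-m}\av{e_\lambda}_Q,$$
$$\cE(Q)=\sum_\lambda\Big(\cE_\lambda(Q)+\sum_{S\ \lambda\text{-large}}t_S^n\Big).$$
Note that $t_S^n|Q|=t_S^{-m}|S|$. Summing first over the ancestors $Q$ of each $S$, and then using \eqref{eq:omega} and $m\geq1$, we get
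$$\sum_Q\cE(Q)|Q|\lesssim\sum_\lambda\Big((\delta\lambda)^{-m}\log^2\lambda+(\delta\lambda^3)^{-m}\lambda^2\log\lambda\Big)\lesssim\delta^{-m}.$$
Proposition \ref{prop:packing} is therefore a consequence of the next lemma.

\subsection{A monotonicity argument}

\begin{lemma}
If $v_n(Q)\leq\delta$, then $\theta(Q)\lesssim\delta+\cE(Q)$.
\end{lemma}

The idea is that the preimage of a small ball must spread out along the directions in which $f$ is degenerate. It then has large volume, and so there cannot be many disjoint such balls.

\begin{proof}
Rescale the domain and the target so that $\ell(Q)=1$. Write $v_k$, $\cE_\lambda$, $\cE$ for the values at $Q$. Let $\Lambda$ be a large constant, fixed in Step 3.

\emph{Step 1: a density.} Lift a Frostman measure on $f(\frac12Q)$ to the compact set $\frac12Q$. The lift gives each cube $S$ mass $\lesssim\ell(S)^n$. Remove from it the cubes $\Lambda^3S$, for all $\lambda$ and all $\lambda$-large $S$, and call the result $\nu$. Then $\theta(Q)\lesssim\nu(Q)+\cE$.

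Define $s\in(0,1]$ by $\max_{0\leq k<n}v_ks^{n-k}=\delta$. For $s\leq r\leq1$ put
$$\Pi(r)=\max_{0\leq k<n}v_k(r/s)^k,\qquad u_x(x')=\exp\big(-|f(x')-f(x)|/s\big),$$
$$D(r)=\frac{\Pi(r)}{r^{d}}\int\!\!\int_{Q\cap B(x,r)}u_x(x')\,dx'\,d\nu(x).$$
The Frostman condition gives
\begin{equation}\label{eq:frost}
\int u_x(x')\,d\nu(x)\lesssim s^n\quad\text{for every }x'.
\end{equation}
Since $\Pi(1)=\delta s^{-n}$, we have $D(1)\lesssim\delta$. Since $\Pi(s)=1$ and $u_x\gtrsim1$ on $B(x,s)$, we have $D(s)\gtrsim\nu(Q)$. Also
\begin{equation}\label{eq:trivial}
D(r)\leq (r'/r)^dD(r')\quad\text{for }r\leq r'.
\end{equation}

Divide $[s,1]$ into at most $n$ intervals $[r_-,r_+]$, on each of which a single index $k$ attains the maximum defining $\Pi$. It suffices to show, for each such interval, that
\begin{equation}\label{eq:goal}
D(r_-)\lesssim D(r_+)+\cE .
\end{equation}
Fix the interval and its index $k$. We have
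\begin{equation}\label{eq:vk}
v_k\geq\delta/s,\qquad v_{k+1}\leq v_ks/r_+ .
\end{equation}
The first inequality holds because $v_k\geq (s/r)^{n-1}\Pi(r)\geq s^{n-1}\Pi(1)$ on the interval. It shows in particular that $s\geq\delta$. The second follows from the choice of $k$ if $k+1<n$, and from the first and $v_n\le\delta$ if $k+1=n$.

\emph{Step 2: Jacobians on small cubes.} Let $a$ be the power of $2$ with $a<v_k\leq2a$. Let $(w,I)$ be the label of $Q$ for the pair $(k,a)$, and put $J=J_Iw$. If $k=0$, take $I=\emptyset$ and $J=1$. For $r\in[r_-,r_+]$ with $r\le 1/(4\Lambda^2)$, let $\lambda=\lambda(r)$ be the power of $2$ in $[2r/\delta,4r/\delta)$, and put
$$\epsilon=\delta\lambda^{-2},\qquad b=as\Big(\frac2{r_+}+\frac s{r^2}\Big).$$
By \eqref{eq:vk},
\begin{equation}\label{eq:eps}
v_{k+1}\leq b,\qquad \epsilon/s\leq\lambda^{-2}\leq a(s/r)^2\leq\min(a,b).
\end{equation}
Fix $x\in\frac12Q$ outside the removed cubes. The ball $B_r=B(x,\Lambda^2r)$ lies in $Q$ and meets no $\lambda$-large cube. We claim that, in the interior of each dyadic cube $R\subseteq B_r$ of side $\epsilon$,
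\begin{equation}\label{eq:small}
v_k(R)\leq 8a+e_\lambda,\qquad v_{k+1}(R)\leq4b+e_\lambda,\qquad \av{J}_R\geq\frac a2-10e_\lambda .
\end{equation}
Indeed, suppose that $v_j\leq\beta$ and $\beta\geq\lambda^{-2}$. For each power of two $a'$ with $2\beta<a'<v_j(R)$, \eqref{eq:label} gives $S\in\mathcal S_{j,a'}$ with $R\subseteq S\subsetneq Q$. This cube is not $\lambda$-large, so it contributes $a'$ to $e_\lambda$. Summing over $a'$ gives $v_j(R)\leq4\beta+e_\lambda$, which proves the first two inequalities. If $\av J_R<a/2$, then the label of $Q$ is lost between $Q$ and $R$. Hence $e_\lambda\geq a$, and the third inequality follows from $\av J_R\geq-v_k(R)$.

\emph{Step 3: differentiation.} Write $u=u_x$. Use coordinates $(p,q)\in\RR^I\times\RR^{I^c}$ centered at $x$. Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Put
$$\phi_r=\chi\Big(\frac{|p|}{\Lambda r}\Big)\chi\Big(\frac{|q|}r\Big),\qquad \psi_x(r)=r^{k-d}\int u\,\phi_rJ .$$
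For $j\notin I$, define a vector field $\xi_j$ by letting $\xi_j\cdot\nabla\zeta$ be the Jacobian determinant of $(w,\zeta)$ in the variables $(p,q_j)$. Its $q_j$-component is $J$, its $p$-components are $k\times k$ minors of $Dw$ up to sign, and its other components vanish. For compactly supported Lipschitz $\zeta$ we have $\int\xi_j\cdot\nabla\zeta=0$. Taking $\zeta=u\phi_rq_j$ and summing over $j$, we find
\begin{equation}\label{eq:derivative}
r^{d-k+1}\psi_x'(r)=\int\phi_r\sum_jq_j\,\xi_j\cdot\nabla u+\int u\Big(-Jp+\sum_jq_j\xi_j\Big)\cdot\nabla_p\phi_r .
\end{equation}
Here $\xi_j\cdot\nabla u$ is $\pm u/s$ times a minor of order $k+1$ of the admissible map $(w,|f(\cdot)-f(x)|)$.

Let $\zeta$ be supported in the support of $\phi_r$, with $|\zeta|\lesssim1$ and $|\nabla\zeta|\lesssim1/r$. Then $u\zeta$ oscillates by $O(u\epsilon/s)$ on each dyadic cube of side $\epsilon$. So, when a minor is integrated against $u\zeta$, we may replace it by its averages on these cubes, with an error $O(\frac\epsilon s\int_{B_r}u)$. Make this replacement throughout \eqref{eq:derivative}.

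Where $\nabla_p\phi_r\ne0$, we have $|q|\le2r$ and $-p\cdot\nabla_p\phi_r\geq\Lambda r|\nabla_p\phi_r|$. If $\Lambda$ is large enough, \eqref{eq:small} shows that the second integrand has become at least $-Cue_\lambda$. The first has become $O(\frac rs u(b+e_\lambda))$. With \eqref{eq:eps}, this yields
$$\psi_x'(r)\geq-\frac{Cr^{k-d}}{s}\int_{B_r}(b+e_\lambda)u .$$
The same replacement in the definition of $\psi_x$ gives
$$\frac a2\int_{B(x,r)}u-C\int_{B_r}\Big(\frac{as}r+e_\lambda\Big)u\ \leq\ r^{d-k}\psi_x(r)\ \leq\ C\int_{B_r}(a+e_\lambda)u .$$

\emph{Step 4: integration.} Put $\Psi(r)=s^{-k}\int\psi_x(r)\,d\nu(x)$. By \eqref{eq:frost} and $k<n$,
$$s^{-k}r^{k-d}\int\!\!\int_{B_r}e_\lambda u_x\,dx'\,d\nu(x)\lesssim (s/r)^{n-k}r^{-m}\int_Q e_\lambda\lesssim\frac sr\,\cE_\lambda .$$
The estimates of Step 3 therefore become
$$\Psi'(r)\geq-C\Big(\frac1{r_+}+\frac s{r^2}\Big)D(\Lambda^2r)-C\frac{\cE_{\lambda(r)}}r,$$
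$$cD(r)-C\frac srD(\Lambda^2r)-C\cE\ \leq\ \Psi(r)\ \leq\ CD(\Lambda^2r)+C\cE .$$
Let $T\geq4\Lambda^2$ be a large constant. If $r_+\leq T^2r_-$, then \eqref{eq:goal} follows from \eqref{eq:trivial}. Otherwise put $r_1=r_+/T$, and let $D^*$ be the supremum of $D$ on $[Tr_-,\Lambda^2r_1]$. For $r_0\in[Tr_-,r_1]$, integrating $\Psi'$ from $r_0$ to $r_1$ gives
$$D(r_0)\leq CD(\Lambda^2r_1)+CD^*/T+C\cE,$$
with $C$ independent of $T$. By \eqref{eq:trivial}, this also holds for $r_0\in[r_1,\Lambda^2r_1]$. Taking $T\geq2C$, we get $D^*\lesssim D(\Lambda^2r_1)+\cE$. Now \eqref{eq:goal} follows from \eqref{eq:trivial}.
\end{proof}

\section{Large Jacobians yield large pieces}\label{sec:pieces}

We next treat the cubes that Proposition \ref{prop:packing} leaves out. It is important that the measure obtained below is linear in $\delta$.

\begin{lemma}\label{lem:pieces}
Suppose that $0<\delta\leq\frac12$ and $v_n(Q)>\delta$. Then there are a set $I$ of $n$ coordinates and at most $\delta^{-C}$ compact sets $F_j\subseteq Q$ such that $|\bigcup F_j|\gtrsim\delta|Q|$, and $x\mapsto(f(x),x_{I^c})$ is $\delta^{-C}$-bi-Lipschitz on each $F_j$.
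\end{lemma}

\begin{proof}
Assume that $Q$ is the unit cube. Choose an admissible $w$ and a set $I$ such that $\Psi(x)=(w(x),x_{I^c})$ has $\int_Q\det D\Psi>\delta$. We will construct Lipschitz branches of $\Psi^{-1}$.

For almost every $z\in\RR^d$, the fiber $\Psi^{-1}(z)$ is finite and $\det D\Psi\neq0$ on it. Put
$$\sigma_z(\phi)=\sum_{x\in\Psi^{-1}(z)}\phi(x)\operatorname{sgn}\det D\Psi(x),\qquad \deg z=\sigma_z(1).$$
Let $\omega$ be the image under $\Psi$ of the sum of Lebesgue measure on $Q$ and surface measure on $\partial Q$. Let $\phi$ be $1$-Lipschitz with $|\phi|\leq1$, and let $\chi\in C_c^\infty(\RR^d)$. The area formula and an integration by parts give
$$\Big|\int\sigma_z(\phi)\,\partial_i\chi(z)\,dz\Big|=\Big|\int_Q\phi\,\det D(\Psi_1,\dots,\chi\circ\Psi,\dots,\Psi_d)\Big|\lesssim\int|\chi|\,d\omega,$$
where $\chi\circ\Psi$ occupies the $i$th place. So $z\mapsto\sigma_z(\phi)$ is in $BV$, with variation measure at most $C\omega$. In particular $\|\deg\|_{L^{d/(d-1)}}\lesssim1$.

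Let $N=C\delta^{-d}$. Let $Z$ be the set of $z$ where both the cardinality of the fiber and the Hardy--Littlewood maximal function of $\omega$ are at most $N$. Its complement has measure $O(1/N)$, so H\"older's inequality gives $\int_Z\deg\geq\delta/2$. Apply the pointwise maximal inequality for $BV$ functions to a countable dense family of functions $\phi$. After removing a null set from $Z$, we obtain
\begin{equation}\label{eq:fiber}
|\sigma_z(\phi)-\sigma_{z'}(\phi)|\lesssim N|z-z'|
\end{equation}
for all $z,z'\in Z$ and all $\phi$ as above.

For $z\in Z$, $|\xi|\leq2$ and $0<t<\deg z$, define
$$U_z(\xi,t)=\max_{\tau\in\RR}\Big[t\tau-\sigma_z\big(x\mapsto(\tau-\xi\cdot x)_+\big)\Big].$$
The bracket is piecewise linear in $\tau$ and tends to $-\infty$ at both ends. So the maximum is attained at $\tau=\xi\cdot x$ for some $x$ in the fiber, which we call a \emph{maximizer}. By \eqref{eq:fiber}, $U_z(\xi,t)$ is $CN$-Lipschitz in $z$ where it is defined. As a function of $t$, it is a maximum of at most $N$ affine functions, with slopes $\xi\cdot x$.

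Put $\beta=cN^{-2}$. Given a unit vector $\xi$ and $t_0\in[\frac14,\frac34]$, call $z\in Z$ \emph{stable} if
\begin{enumerate}[(a)]
\item $|\xi\cdot(x-x')|\geq\beta|x-x'|$ for all $x,x'$ in the fiber, and
\item no corner of $t\mapsto U_z(\xi,t)$ lies within $2\beta$ of $t_0+\mathbb Z$.
\end{enumerate}
For uniformly random $(\xi,t_0)$, each $z$ is stable with probability at least $\frac12$. Fix $(\xi,t_0)$ so that the integral of $(\deg z)_+$ over the stable points is at least $\delta/4$.

Let $z$ be stable, and let $0\leq j<\deg z$ be an integer. By (a) and (b), one point $x_j(z)$ is the unique maximizer for all $t$ within $2\beta$ of $t_0+j$. For $t$ within $\beta$ of $t_0+j$, its value exceeds that of any other fiber point $x$ by at least $\beta|\xi\cdot(x-x_j(z))|$.

Order the fiber by $\xi\cdot x$. Between consecutive points, the bracket has slope $t-l$, where $l$ is the signed count of the points already passed. Since the slope changes from positive to negative at $x_j(z)$, the signed count of its predecessors is $j$. Hence the points $x_j(z)$ are distinct for distinct $j$.

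Now replace $\xi$ by any $\xi'$ with $|\xi'-\xi|\leq\beta^3$. By (a), the order is unchanged, and each gap between consecutive values changes by a proportion at most $\beta^2$. The slopes are unchanged and at most $2N$ in absolute value. Since $2N\beta^2<\beta$, the point $x_j(z)$ is still the maximizer for $t$ within $\beta$ of $t_0+j$. Therefore
$$\beta\,\xi'\cdot x_j(z)=U_z(\xi',t_0+j+\beta)-U_z(\xi',t_0+j).$$
Using $\xi'=\xi$ and $\xi'=\xi+\beta^3e_i$, we see that $x_j$ is $CN\beta^{-4}$-Lipschitz on its domain.

Let $F_j$ be the closure of the image of $x_j$. Then $\Psi$, and hence $(f,x_{I^c})$, is $\delta^{-C}$-bi-Lipschitz on $F_j$. The union of the $F_j$ contains at least $(\deg z)_+$ points of each stable fiber. By the area formula it has measure $\gtrsim\delta$.
\end{proof}

\section{A single bi-Lipschitz supplement}\label{sec:supplement}

In this section we prove Proposition \ref{prop:supplement}. Let $\delta=c\gamma$. Everything that we discard will have mapping content $O(\delta)$.

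\subsection{Marked cubes}
Call $Q\in\Delta$ \emph{degenerate} if $v_n(Q)\leq\delta$. For $j\geq1$, let $\mathcal C_j$ be the family of degenerate cubes with $2^jC_0\delta<\theta(Q)\leq2^{j+1}C_0\delta$. Proposition \ref{prop:packing}, applied with $2^{j-1}\delta$, gives
$$\sum_{Q\in\mathcal C_j}|Q|\lesssim(2^j\delta)^{-m-1}.$$
We \emph{mark} each cube of $\mathcal C_j$ that is contained in more than $2^{-j/2}\delta^{-m-1}$ cubes of $\mathcal C_j$, counting itself. The union of these has measure $O(2^{-j(m+1/2)})$. We also mark all degenerate cubes with $\theta(Q)\leq2C_0\delta$. A nested chain of cubes then contains only $O(\delta^{-m-1})$ unmarked degenerate cubes.

Let $G_0$ be the union of $\frac12Q$ over all marked $Q$. Each $\frac12Q$ is a union of grandchildren $R$ of $Q$, and these satisfy $\HH^n_\infty(f(R))\ell(R)^m\leq4^n\theta(Q)|R|$. Using the maximal such $R$ in each class, we get
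$$\HH^{n,m}_\infty(f,G_0)\lesssim\delta+\sum_j2^j\delta\,2^{-j(m+1/2)}\lesssim\delta .$$
A cube at least two generations below $Q$ is either inside $\frac12Q$ or almost disjoint from it. So almost every point lies in $\frac12Q$ for at most two marked cubes $Q\not\subseteq G_0$, and
\begin{equation}\label{eq:marked}
\sum_{Q\text{ marked},\ Q\not\subseteq G_0}|Q|\lesssim1.
\end{equation}

\subsection{A tree of cubes}
We build a tree whose nodes are dyadic cubes. The root $Q_0$ is declared \emph{free}.

A free degenerate node is a \emph{splitting node}. Its successors are its $2^d$ dyadic children, and they are free.

A free nondegenerate node $Q$ begins a \emph{round}. Take the sets $F_1,\dots,F_M$ of Lemma \ref{lem:pieces} for $Q$, in an order to be chosen. For each node $R$ of the round, beginning with $Q$, let $F_R$ be the first nonempty set of the form $F_j\cap R$. The successors of $R$ are its maximal dyadic subcubes disjoint from $F_R$; they cover $R\setminus F_R$. Those that meet $\bigcup F_j$ belong to the round, and the others are free. All nodes of rounds are called \emph{piece nodes}.

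To choose the order, fix a point $x\in Q$ on no dyadic boundary. As a dyadic cube $R\ni x$ shrinks, the sets $\{j:F_j\cap R\neq\emptyset\}$ decrease, so they are initial segments of one list of the indices. Give the $F_j$ uniformly random ranks. The number of nodes of the round that contain $x$ is at most the number $Z$ of record minima of the ranks along this list. The $i$th entry is a record with probability $1/i$, independently of the others, so $\EE\,2^Z=M+1$. We may thus fix an order for which the points lying in more than $C\log(1/\delta)$ nodes of the round have measure at most $\delta^2|Q|$.

Later rounds inside $Q$ avoid $\bigcup F_j$. So the cubes that begin an $i$th round have total volume at most $(1-c\delta)^{i-1}$. It follows that, outside a set of measure $O(\delta)$, each point lies in at most
$$K=C\delta^{-1}\log^2(1/\delta)$$
piece nodes.

Now delete every node that is contained in $G_0$, or in more than $K$ piece nodes, or in more than $1/\delta$ of the cubes in \eqref{eq:marked}. By \eqref{eq:content}, the union of the deleted nodes has mapping content $O(\delta)$. Each branch of the remaining tree has at most $K$ piece nodes and $O(\delta^{-m-1})$ splitting nodes.

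\subsection{Construction of the mapping}
Put $\eta=\delta^{m+2}$. Working upwards, we define for each node $R$ a Borel set $E_R\subseteq R$, a number $\kappa_R\in(0,1]$, and a $C/\eta$-Lipschitz map $\phi_R=(p,h)$ on $E_R$. They will satisfy $|\phi_R|\leq\ell(R)$ and
\begin{equation}\label{eq:lower}
|h(x)-h(x')|+\min\big(|p(x)-p(x')|,|f(x)-f(x')|\big)\geq\kappa_R|x-x'| .
\end{equation}
For a deleted node, $E_R=\emptyset$ and $\kappa_R=1$. For a successor $W$ of $R$, write $E_W^-=E_W\cap(1-\eta)W$.

\emph{Splitting nodes.} Choose $2^{-d}\ell(R)$-separated points $b_W\in\RR^m$ of norm at most $\ell(R)/2$. Let $E_R=\bigcup E_W^-$, and put $\phi_R=(0,b_W)+2^{-d-1}\phi_W$ on $E_W^-$. Points in different sets $E^-_W$ are $\gtrsim\eta\ell(R)$ apart, and their values of $h$ are $\gtrsim\ell(R)$ apart. So the requirements hold with $\kappa_R=c\min_W\kappa_W$.

\emph{Piece nodes.} Let $\phi_0=(p_0,h_0)$ be the map $d^{-1/2}(x-c_R)$, with coordinates permuted so that $h_0$ consists of those in $I^c$. On $F_R$ it satisfies \eqref{eq:lower} with constant $1/L_0$, where $L_0=\delta^{-C}$. Choose independent uniformly distributed points $b_W\in B(0,\ell(W)/4)\subseteq\RR^m$. With $\lambda=\eta L_0^{-d}$, put
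$$\phi_R=\phi_0\ \text{ on }F_R,\qquad \phi_R=\phi_0(c_W)+(0,b_W)+\lambda\phi_W\ \text{ on }E_W^- .$$
Then $|\phi_R|\leq\ell(R)$. Write $\ell(x)=\ell(W)$ on $E_W^-$ and $\ell(x)=0$ on $F_R$. Both $|\phi_R(x)-\phi_0(x)|$ and $\dist(x,F_R)$ are $O(\ell(x))$.

Consider two points that are not in the same $E_W^-$, with $\ell(x')\leq\ell(x)$. We have $|x-x'|\geq\eta\ell(x)/2$, which gives the Lipschitz bound. If $|x-x'|\geq C_1L_0\ell(x)$, with $C_1$ a large constant, comparison with nearest points of $F_R$ gives \eqref{eq:lower} with constant $1/(2L_0)$.

To handle the other pairs, remove for each $W$ all points $x'\notin W$ such that
$$\dist(x',W)\leq C_1L_0\ell(W)\quad\text{and}\quad |h(x')-h_0(c_W)-b_W|\leq2\lambda\ell(W).$$
Since $h(x')$ is independent of $b_W$, the second event has probability $O(\lambda)$. So the $b_W$ can be fixed so that the removed set has measure $O(\lambda L_0^d|R|)=O(\eta|R|)$. Let $E_R$ be what remains of $F_R\cup\bigcup E_W^-$. The pairs in question now satisfy $|h(x)-h(x')|\geq\lambda\ell(x)$. Thus \eqref{eq:lower} holds with $\kappa_R=\delta^C\inf_W\kappa_W$, where an empty infimum means $1$.

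At the root we obtain
$$\log(1/\kappa_{Q_0})\lesssim\delta^{-m-1}+K\log(1/\delta)\lesssim\delta^{-m-1}.$$
Each of the $O(\delta^{-m-1})$ levels of the tree loses measure $O(\eta)$. Hence $\HH^{n,m}_\infty(f,Q_0\setminus E_{Q_0})\lesssim\delta$. Extending $\phi_{Q_0}$ to the closure of $E_{Q_0}$ proves Proposition \ref{prop:supplement}. \qed

\section{Embedding the image}\label{sec:embedding}

We now prove Proposition \ref{prop:embedding}. We embed the given sets $Y_k$ one at a time, and reserve space for the later ones in the holes of the earlier ones. Optimal transport lets us reserve exactly the volume that is needed, so that the distortions of successive steps do not multiply.

\subsection{Cells}
Let $\mu$ be $\HH^n$ on $Y$. Comparing volumes in each $Y_k$ gives $\mu(B(y,r))\leq N^Cr^n$. It also shows that, for points $y_j$ in a ball of radius $R$ and numbers $r_j\leq R$,
\begin{equation}\label{eq:pack}
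|y_i-y_j|\geq\tfrac12\max(r_i,r_j)\text{ for }i\neq j\quad\Longrightarrow\quad\sum r_j^n\leq N^CR^n .
\end{equation}
Let $K$ be a large power of $N$. The constants $C$ below do not depend on which power. A \emph{cell} is a compact set $P\subseteq Y$, together with a center $y_P$ and a radius $r_P$ such that $P\subseteq B(y_P,r_P)$.

\begin{lemma}\label{lem:chop}
Let $S\subseteq Y$ be Borel and let $r>0$. There are finitely many cells in $S$ of radius $r$, at mutual distances at least $r/K^2$, that cover $S$ up to measure $\mu(S)/K$. Their centers lie in $S$ and are $r/2$-separated.
\end{lemma}

\begin{proof}
Take a maximal $r/2$-separated set $\{y_j\}\subseteq S$ and a random $t\in[r/2,r]$. Remove $y$ if some $|y-y_j|$ is within $r/K^2$ of $t$. By \eqref{eq:pack}, this has probability at most $N^C/K^2\leq1/(2K)$. Assign every other point to the first $j$ with $|y-y_j|<t$. Fix a good $t$ and pass to compact subsets.
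\end{proof}

\subsection{One step of the embedding}

\begin{lemma}\label{lem:step}
Let $P$ be a cell, let $\Omega_P\subseteq\RR^n$ be a cube of volume $\mu(P)$, and fix $k$. There are finitely many cells $P_j\subseteq P\setminus Y_k$, with centers $y_j\in P$ and radii $r_j\leq r_P/K^2$, a Borel set $F'\subseteq P\setminus\bigcup P_j$, a map $\psi\colon F'\to\Omega_P$, and cubes $\Omega_j\subseteq\Omega_P$ of volume $\mu(P_j)$, such that:
\begin{enumerate}[(i)]
\item $\mu(P\setminus(F'\cup\bigcup P_j))\lesssim(\mu(P)+r_P^n)/K$;
\item $|y_i-y_j|\geq\frac12\max(r_i,r_j)$ and $\dist(P_i,P_j)\geq\max(r_i,r_j)/K^2$ for $i\neq j$;
\item any extension of $\psi$ that maps each $P_j$ into $\Omega_j$ distorts by a factor at most $K^C$ the distance between any two points not in the same $P_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Rescale so that $r_P=1$, center $\Omega_P$ at the origin, and assume $\mu(P)>0$. Let $F=P\cap Y_k$, or any one point of $P$ if this set is empty. Let $\varphi\colon F\to B(0,2N)$ be $N$-bi-Lipschitz.

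\emph{Step 1: Whitney pieces.} For some $t\in[1,2]$, the points whose distance to $F$ is within a factor $1+1/K$ of a number $t2^{-i}$ have measure $O(\mu(P)/K)$. Remove them. Keep finitely many of the layers $\{t2^{-i-1}<\dist(\cdot,F)<t2^{-i}\}$, and apply Lemma \ref{lem:chop} to the $i$th layer with radius $2^{-i}$. Up to measure $O(\mu(P)/K)$, this splits $P\setminus F$ into nonempty cells $W$, of radii $s_W\leq2$, with
$$\dist(W,F)\approx s_W,\qquad \dist(W,W')\gtrsim\max(s_W,s_{W'})/K^2 .$$
By \eqref{eq:pack}, $\sum s_W^n\leq K^C$.

For each $W$ take a point $y^*_W\in F$ nearest to $W$, and choose distinct points $b_W$ within $s_W$ of $\varphi(y_W^*)$. Put $(b_y,s_y)=(b_W,s_W)$ for $y\in W$, and $(b_y,s_y)=(\varphi(y),0)$ for $y\in F$. Then
\begin{equation}\label{eq:model}
K^{-C}|y-y'|\leq|b_y-b_{y'}|+s_y+s_{y'}\leq K^C|y-y'| .
\end{equation}
The first inequality always holds, and the second holds unless $y,y'$ lie in the same $W$.

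\emph{Step 2: transport.} Let $\nu$ be the image under $y\mapsto b_y$ of the restriction of $\mu$ to $F\cup\bigcup W$. Let $\Omega\subseteq\Omega_P$ be a cube of volume $\nu(\RR^n)$, and take $U$ from Brenier's theorem. Put $U^*(b)=\max_{u\in\Omega}(u\cdot b-U(u))$. Both functions are convex and $K^C$-Lipschitz. If $u\in\Omega$ and $b\in\partial U(u)$, then $u\in\partial U^*(b)$. The set
$$\Omega_W=\{u\in\Omega:b_W\in\partial U(u)\}$$
is convex and has volume $\nu(\{b_W\})=\mu(W)$.

Let $\Lambda$ be a large power of $K$. Call $u\in\Omega$ \emph{regular} if $\diam\partial U(B(u,s))\leq\Lambda s$ for all $s>0$. Call $y$ \emph{regular} if $\diam\partial U^*(B(b_y,s))\leq\Lambda s$ for all $s>s_y$. Every convex function $H$ satisfies
$$\diam\partial H(B(b,s))\lesssim s^{1-n}\,(\operatorname{tr}D^2H)(B(b,2s)).$$
This follows from the Poincar\'e inequality and the interior Lipschitz bound for a convex function in terms of its $L^1$ norm.

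So each irregular $y$ has a radius $s\in(s_y,1]$ with $\Lambda s^n\lesssim(\operatorname{tr}D^2U^*)(B(b_y,2s))$. By the Vitali lemma, select disjoint balls $B(b_i,2s_i)$ among these, so that each of the original balls meets a selected one of at least half its radius. By \eqref{eq:model}, the points $y$ attached to the $i$th ball form a set of diameter at most $K^Cs_i$. The irregular points $y$ therefore have measure at most $K^C\sum s_i^n\leq K^C/\Lambda$. The same argument bounds the volume of the irregular points $u$ by $K^C/\Lambda$.

Remove the irregular $y$, and those $y$ for which $b_y$ is not the gradient of $U$ at a regular point. Remove the cells $W$ with $\mu(W)<s_W^n/\Lambda$, and the finitely many $y\in F$ for which $b_y$ is one of the $b_W$. Each $W$ is kept or removed whole, and the total loss is at most $K^C/\Lambda\le1/K$. Let $F'$ be what remains of $F$. For $y\in F'$, let $\psi(y)$ be the unique point of $\partial U^*(b_y)$.

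\emph{Step 3: packing.} For a remaining $W$ we have $\diam\Omega_W\leq\Lambda s_W$. Take a grid of side $\sigma s_W$, where $\sigma=\Lambda^{-n-1}$. By convexity, the grid cubes whose triples lie in $\Omega_W$ cover $\Omega_W$ up to volume $O(\sigma\Lambda^{n-1}s_W^n)=O(\mu(W)/K)$.

Apply Lemma \ref{lem:chop} to $W$ with $r=\sigma s_W/\Lambda$. Remove the resulting cells of measure less than $r^n/\Lambda^2$; by \eqref{eq:pack} this costs $O(\mu(W)/K)$. To each other cell $P_j$ associate a cube of side $(1+1/K)\mu(P_j)^{1/n}\leq\sigma s_W/K$. By the Meir--Moser theorem, we can fill the grid cubes one after another with these cubes, each to a proportion $1-O(1/K)$, until one supply runs out. Remove the cells left over, which have measure $O(\mu(W)/K)$. For the others, let $\Omega_j$ be the concentric cube of volume $\mu(P_j)$. Then (i) and (ii) hold.

To check (iii), let $y,y'$ have images $u,u'$. If they lie in different cells $P_j$ of the same $W$, then both $|y-y'|$ and $|u-u'|$ lie between $K^{-C}s_W$ and $K^Cs_W$. Otherwise put $s=\max(s_y,s_{y'})$. Regularity of $y$ gives
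$$|u-u'|\leq\Lambda(|b_y-b_{y'}|+s).$$
There is a regular point with gradient $b_y$ within $\Lambda s_y$ of $u$, so
$$|b_y-b_{y'}|\leq\Lambda(|u-u'|+\Lambda s).$$
Finally, if $y\in W$, then $u'$ is not interior to $\Omega_W$, because $\partial U=\{b_W\}$ there. Hence $|u-u'|\geq\sigma s_y$, and by symmetry $|u-u'|\geq\sigma s$. These three estimates and \eqref{eq:model} give (iii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:embedding}]
Generation $0$ consists of the cell $Y$, with radius $2N$. To obtain generation $k$, apply Lemma \ref{lem:step} with index $k$ to each cell of generation $k-1$. Use the cubes $\Omega_j$ as the cubes of the new cells. Cells of generation $k$ miss $Y_1,\dots,Y_k$, so the process ends after at most $N$ steps.

By induction, (ii) holds for any two cells of the same generation; for cells with different parents, use $y_j\in P$ and $r_j\le r_P/K^2$. By \eqref{eq:pack}, each generation has $\sum r_P^n\leq N^C$. The total loss is thus at most $N^C/K\leq1/N$. By (iii), the maps $\psi$ together form a $K^C$-bi-Lipschitz map on the union of all the sets $F'$. Let $Y'$ be the closure of this union.
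\end{proof}

\section{Extension to a global homeomorphism}\label{sec:extension}

In this section we prove Proposition \ref{prop:extension}. Dyadic cubes may now lie anywhere in $\RR^d$, and constants depend on $d$. We extend $g$ to an $N$-Lipschitz map on $\RR^d$. We will use that the bi-Lipschitz constant of a bi-Lipschitz homeomorphism of $\RR^d$ is determined by its derivative almost everywhere.

\subsection{Two elementary lemmas}
A \emph{$K$-body of size $r$} is a set $a([-1,1]^d)$, where $a$ is affine and $a/r$ is $K$-bi-Lipschitz.

\begin{lemma}\label{lem:move}
Let $K\geq2$, and let $B_i$ be finitely many open cubes, with repetitions allowed. Suppose that $\ell(B_i)\leq Kr_i$, that each $B_i$ meets $B_j$ for at most $K$ indices $j$, and that $r_i\leq Kr_j$ for these $j$. Let $P_i,P_i'$ be $K$-bodies of size $r_i$ whose $r_i/K$-neighborhoods lie in $B_i$. Suppose that these neighborhoods of the $P_i$ are disjoint, and likewise for the $P_i'$. Then any orientation-preserving affine bijections $a_i\colon P_i\to P_i'$ are restrictions of one $K^C$-bi-Lipschitz homeomorphism that is the identity outside $\bigcup B_i$.
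\end{lemma}

\begin{proof}
Let $\rho=K^{-C}$. Choose successively points $p_i$ in the middle half of $P_i$, and put $p_i'=a_i(p_i)$. If $i\ne j$ and $B_i$ meets $B_j$, we require each coordinate of $p_i$ and $p_i'$ to differ from the same coordinate of $p_j$ and $p_j'$ by at least $4\rho\max(r_i,r_j)$. Each choice has to avoid only $O(K)$ thin slabs, so this is possible. Let $\lambda=K^{-C'}$ with $C'$ large. We compose four homeomorphisms, each $K^C$-bi-Lipschitz.

First shrink each $P_i$ about $p_i$ by the factor $\lambda$, using a radial map supported in its neighborhood.

Next apply the linear part of $a_i$ about $p_i$. To do so, write it as a product of $O(\log K)$ matrices $\mathrm{Id}+A$ with $\|A\|\le\frac1{10}$. Replace each factor by $x\mapsto x+\chi(x)A(x-p_i)$, where $\chi$ is the piecewise linear radial cutoff equal to $1$ on $B(p_i,\rho r_i/2)$ and to $0$ outside $B(p_i,\rho r_i)$. Each of these maps is $2$-bi-Lipschitz. The shrunken body stays in $B(p_i,\rho r_i/4)$ if $\lambda$ is small.

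Then translate this body from $p_i$ to $p_i'$, one coordinate at a time. In each of these $d$ steps the segments are parallel. Since $d\geq2$, their $\rho r_i$-neighborhoods are disjoint, and these lie in the cubes $B_i$. In such a neighborhood, with $t$ the coordinate along the segment, use a map $(x',t)\mapsto(x',t+\chi(x')(\vartheta(t)-t))$. Here $\chi$ is a cutoff, and $\vartheta$ is increasing and piecewise linear, is the required translation near the initial point, and is the identity outside a slightly longer segment.

Finally, invert the map that shrinks each $P_i'$ about $p_i'$ by the factor $\lambda$.
\end{proof}

\begin{lemma}\label{lem:energy}
Let $e$ be $L$-Lipschitz on a cube $Q$, with $L\geq2$, and let $0<\epsilon\leq1$. Suppose that $y,y'\in Q$, $r=|y-y'|$, and $|e(y)-e(y')|>\epsilon r$. Let $\EE$ average over each member of an almost disjoint family of cubes in $Q$, and act as the identity elsewhere. If the members meeting $B(y,2r)$ have side at most $(\epsilon/L)^Cr$, then
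$$\int_{Q\cap B(y,2r)}|\EE De|^2\geq(\epsilon/L)^Cr^d .$$
\end{lemma}

\begin{proof}
Put $\beta=\epsilon/L$. Move $y,y'$ by at most $\beta r/10$, so that the balls of radius $c\beta r$ about them lie in $Q$. Average a smooth bump of this radius and of integral $1$ along the segment between them. The result $\zeta$ is supported in $Q\cap B(y,2r)$ and satisfies
$$\Big|\int\zeta\,De\Big|\gtrsim\epsilon,\qquad|\zeta|\lesssim(\beta r)^{-d},\qquad|\nabla\zeta|\lesssim(\beta r)^{-d-1}.$$
By the last bound, the first one remains true with $\EE De$ in place of $De$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Frames}
Let $\tau=N^{-C_1}$, with $C_1$ large. The constants $C$ below do not depend on $C_1$. A dyadic cube $Q$ is a \emph{frame} if
\begin{itemize}
\item each point of $Q$ is within $\tau^2\ell(Q)$ of $E\cap Q$, and
\item $|g-A_Q|\leq\tau^2\ell(Q)$ on $Q$, where $A_Q(x)=g(c_Q)+\av{Dg}_Q(x-c_Q)$.
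\end{itemize}
Put $Q^\circ=(1-\tau)Q$. By comparison with nearby points of $E$, the map $A_Q$ is $2N$-bi-Lipschitz. For the same reason, almost disjoint frames satisfy
\begin{equation}\label{eq:framesep}
\dist\big(A_Q(Q^\circ),A_{R}(R^\circ)\big)\geq\frac{\tau}{4N}\max(\ell(Q),\ell(R)).
\end{equation}
Let $\sigma_Q$ be the identity if $A_Q$ preserves orientation, and otherwise the reflection of $Q$ in the last coordinate. Put $A_Q^+=A_Q\circ\sigma_Q$.

The next lemma passes through a long range of scales on which $g$ may be rough. Its point is that the distortion is polynomial, not exponential, in the number of scales.

\begin{lemma}\label{lem:rough}
Let $\cW$ be a finite almost disjoint family of dyadic cubes. Let $G_1$ be a $\tau^{-1}$-bi-Lipschitz homeomorphism that is affine and orientation-preserving on each $\frac12W$. For $W\in\cW$, let $B_W$ be an open cube of side at most $\ell(W)/\tau$ that contains the $\ell(W)$-neighborhood of $g(W)\cup G_1(W)$. Suppose that each $B_W$ meets $B_{W'}$ for at most $1/\tau$ cubes $W'$, and that $\ell(W')\leq\ell(W)/\tau$ for these.

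Then there are finitely many almost disjoint frames $Q$, each inside some $W$, that cover $E\cap\bigcup W$ up to measure $O(\tau\sum|W|)$. Moreover, there is a $\tau^{-C}$-bi-Lipschitz homeomorphism $G_2$ with $G_2=A_Q^+$ on each $Q^\circ$ and $G_2^{-1}=G_1^{-1}$ outside $\bigcup B_W$.
\end{lemma}

\begin{proof}
Let $T$ be an integer comparable to a large power of $1/\tau$. Let $\eta=\tau^2/T$, and let $\Lambda\approx\eta^{-2}$ be a power of $2$.

\emph{Step 1: choice of depth.} Let $\cW_k$ be obtained by dividing each $W$ into dyadic cubes of side $\Lambda^{1-k}\ell(W)$, and let $\EE_k$ average over these cubes. By orthogonality, some odd $k_*\in[3,2T+1]$ has
$$\big\|(\EE_{k_*+1}-\EE_{k_*})(Dg,\mathbf 1_E)\big\|_{L^2(\bigcup W)}^2\lesssim N^2T^{-1}\sum|W| .$$
Suppose that $Q\in\cW_{k_*}$ has $|E\cap Q|\geq\tau|Q|$ and is not a frame. Then it contributes at least $\tau^C|Q|$ to the left side. If the first frame condition fails, this comes from $\mathbf 1_E$. If the second fails, it comes from Lemma \ref{lem:energy} applied to $g-A_Q$. So the frames in $\cW_{k_*}$ cover $E\cap\bigcup W$ up to measure $O(\tau\sum|W|)$.

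\emph{Step 2: alternating cubes.} For $x\in E\cap W$ and $1\le k\leq k_*$, let $P_k(x)$ be the dyadic cube of side $\Lambda^{1-k}\ell(W)$ that contains $x$ if $k$ is odd, and $g(x)$ if $k$ is even. Keep $x$ if $P_{k_*}(x)$ is a frame and, for each $k$, the point in question lies in $(1-2\eta)P_k(x)$. The second requirement costs measure $O(T\eta N^{2d}|W|)=O(\tau|W|)$ in $W$. The frames in the statement are the cubes $P_{k_*}(x)$ of the kept points.

For kept points, the cubes of one generation $k$ are equal or almost disjoint, and for $k\ge2$ the cube $P_k(x)$ determines $P_{k-1}(x)$. This follows by induction. Indeed, if $P_{k-1}(x)\neq P_{k-1}(x')$ and $\ell$ is the larger of their sides, the points in them are at least $\eta\ell$ apart. The corresponding points on the other side of $g$ are then at least $\eta\ell/N$ apart, so $P_k(x)$ and $P_k(x')$ are disjoint.

The \emph{bodies} of generation $k\leq k_*$ are the cubes $(1-\eta)P_k(x)$. The \emph{parent} of such a body is $(1-\eta)P_{k-1}(x)$. The bodies of generation $k_*+1$ are the sets $A_Q(Q^\circ)$, where $Q=P_{k_*}(x)$, and the parent of this set is $(1-\eta)Q$. Odd generations lie in the domain and even generations in the target.

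A body has $O((N\Lambda)^d)$ children. Each body of generation at least $3$ lies inside its grandparent, at distance from the boundary at least $\eta/4$ times the side of the grandparent. Bodies of one generation are separated by at least $\Lambda^{-1}$ times the larger of their sizes. For the last generation, this is \eqref{eq:framesep}.

\emph{Step 3: back and forth.} For each body $P$ of generation at least $2$, with parent $\hat P$, choose an affine map $a_P\colon P\to\hat P$ as follows. In the last generation, $a_P=(A_Q^+)^{-1}$. In the others, use homotheties of ratio $c/N$ that place the children of $\hat P$ in $\frac12\hat P$, with disjoint doubles.

Let $H_0$ be a $C/\eta$-bi-Lipschitz homeomorphism, supported in $\bigcup W$, that shrinks each $(1-\eta)W$ homothetically onto $\frac12W$. Put $\Gamma_1=G_1\circ H_0$. For $P$ of generation $1$, let $a_P$ be the affine map $\Gamma_1|_P$.

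For $1\le k\leq k_*$, Lemma \ref{lem:move} gives a $\Lambda^C$-bi-Lipschitz homeomorphism $H_k$ equal to $a_{\hat P}\circ a_P$ on each body $P$ of generation $k+1$. As the cubes $B_i$ we use the cubes $B_W$ when $k=1$, and the interiors of the grandparents when $k\geq2$. Define
$$\Gamma_{k+1}=\Gamma_k^{-1}\circ H_k .$$
By induction, $\Gamma_k=a_P$ on each body $P$ of generation $k$.

Let $k\geq2$. Outside the bodies of generation $k-1$, we have $\Gamma_{k+1}=\Gamma_k^{-1}$. Each body $P$ of generation $k-1$ is preserved by $H_k$, and on it
$$\Gamma_{k+1}=H_{k-1}^{-1}\circ\Gamma_{k-1}\circ H_k=H_{k-1}^{-1}\circ a_P\circ H_k .$$
So all the $\Gamma_k$ are $\Lambda^C$-bi-Lipschitz, with $C$ independent of $k$.

Take $G_2=\Gamma_{k_*+1}^{-1}$. It equals $A_Q^+$ on each $Q^\circ$. It is obtained from $G_1$ by precomposing with maps supported in $\bigcup W$ and postcomposing with maps supported in $\bigcup B_W$. This gives the last assertion.
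\end{proof}

\subsection{From one frame to the next}
Use the Hilbert--Schmidt norm on matrices, and put
$$M=dN^2+1,\qquad \cP(Q)=\big(M-|\av{Dg}_Q|^2\big)|Q| .$$
Then $|Q|\leq\cP(Q)\leq M|Q|$.

\begin{lemma}\label{lem:flat}
Let $Q$ be a frame with $A_Q=A_Q^+$. There are a set $F'\subseteq Q^\circ$, finitely many almost disjoint frames $R\subseteq Q^\circ\setminus F'$, and a $\tau^{-C}$-bi-Lipschitz homeomorphism $G$ such that:
\begin{enumerate}[(i)]
\item $G=A_Q$ outside $Q^\circ$, $G=g$ on $F'$, and $G=A_R^+$ on each $R^\circ$;
\item $F'$ and the frames $R$ cover $E\cap Q$ up to measure $O(\tau|Q|)$;
\item $\sum\cP(R)\leq(1-\beta)\cP(Q)$, where $\beta=N^{-C}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that $\ell(Q)=1$. Put $e=g-A_Q$ and $\epsilon=c/N$, with $c$ small. Define
$$\rho(x)=\sup\big\{(|y-y'|-|x-y|)_+:\ y,y'\in Q,\ |e(y)-e(y')|>\epsilon|y-y'|\big\},$$
where an empty supremum is $0$. This function is $1$-Lipschitz and at most $2\tau^2/\epsilon\leq\tau$. Let $F$ be its zero set in $Q$. For $x,x'\in Q$,
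$$|e(x)-e(x')|\leq\epsilon|x-x'|+9\epsilon\rho(x).$$
This is immediate if $|x-x'|>\rho(x)$. Otherwise, compare both points with a point of $Q$ at distance $4\rho(x)$ from $x$.

Define $e_1(x)=\min_{x'\in Q}(e(x')+\epsilon|x-x'|)$, component by component. Then $e_1$ is $C\epsilon$-Lipschitz, and on $Q$ we have $|e-e_1|\lesssim\epsilon\rho$ and $|e_1|\lesssim\tau^2$. Multiplying by a cutoff gives a $C\epsilon$-Lipschitz map $e_2$ that equals $e_1$ on $(1-3\tau)Q$ and vanishes outside $(1-2\tau)Q$.

Let $\kappa$ be a sufficiently large power of $1/N$, chosen independently of $C_1$. Let $\cW_0$ consist of the maximal dyadic $W\subseteq Q$ with $\ell(W)\leq\kappa\min_W\rho$. Their union is $Q\setminus F$, and $\ell(W)\approx\kappa\rho$ on $W$. Choose a finite subfamily $\cW$, lying in $(1-3\tau)Q$, that covers $Q\setminus F$ up to measure $O(\tau)$. Let $S$ be a $C$-Lipschitz map that is the identity outside the cubes $W\in\cW$, maps each of them to itself, and collapses $\frac12W$ to a point. Put
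$$G_1=A_Q+e_2\circ S,\qquad F'=F\cap(1-3\tau)Q .$$
Then $G_1$ is a $4N$-bi-Lipschitz homeomorphism. It is a translate of $A_Q$ on each $\frac12W$, it equals $g$ on $F'$, and $|G_1-g|\lesssim\epsilon\rho$ on each $W\in\cW$.

Let $B_W$ be the open cube with center $G_1(c_W)$ and side $C\epsilon\rho(c_W)$. If $c$ is small, then
$$G_1^{-1}(B_W)\subseteq B(c_W,\rho(c_W)/2)\subseteq Q^\circ\setminus F .$$
So $B_W$ meets $O(\kappa^{-d})$ cubes $B_{W'}$, and these have $\ell(W')\approx\ell(W)$. Lemma \ref{lem:rough} now gives frames and a map $G$ satisfying (i) and (ii).

For (iii), let $\EE$ average over the cubes of $\cW_0$. Given $x\in Q\setminus F$, take a pair $y,y'$ from the definition of $\rho$ such that $r=|y-y'|$ satisfies $r-|x-y|\geq\rho(x)/2$. Then $x\in B(y,r)$, and $\rho\lesssim r$ on $B(y,2r)$. Thus Lemma \ref{lem:energy} applies on this ball. The Vitali lemma gives
$$\int_Q|\EE De|^2\geq N^{-C}|Q\setminus F| .$$
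Each $R$ lies in a cube of $\cW_0$, and $DA_Q=\av{Dg}_Q$. By Jensen's inequality and orthogonality,
$$\sum\cP(R)\leq\int_{Q\setminus F}\big(M-|\EE Dg|^2\big)\leq\cP(Q)-\int_Q|\EE De|^2-|F|\leq\cP(Q)-N^{-C}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:extension}]
Let $t_0=1$ and $t_{j+1}=C\tau+(1-\beta)t_j$. We claim the following for every $j$, every $N$-Lipschitz $g$ that is $N$-bi-Lipschitz on a compact set $E$, and every frame $Q$. There is a $\tau^{-C}$-bi-Lipschitz homeomorphism $G_Q$, equal to $A_Q^+$ outside $Q^\circ$, such that
$$g(x)\in G_Q\big(Q^\circ\cap(x+\RR e_d)\big)$$
for all $x\in E\cap Q$ outside a set of measure at most $t_j\cP(Q)$. The exponent $C$ does not depend on $j$.

For $j=0$, take $A_Q^+$. For the inductive step, replace $(g,E)$ by $(g\circ\sigma_Q,\sigma_Q(E))$. This does not affect the claim, since $\sigma_Q$ preserves each line $x+\RR e_d$. Now take $G$ from Lemma \ref{lem:flat}, and replace it on each $R^\circ$ by the map $G_R$ from the previous step. The two maps agree on $\partial R^\circ$ and send $R^\circ$ to the same set. So the result is a homeomorphism with the same bi-Lipschitz bound. Properties (ii) and (iii) give the bound on the exceptional set. This proves the claim, and for large $j$ we have $t_j\lesssim\tau/\beta$.

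Finally, apply Lemma \ref{lem:rough} with $G_1$ the identity, with $2^d$ equal dyadic cubes of side comparable to $N$ that cover $B(0,N)$, and with cubes $B_W$ of side $CN^2$. Insert the maps $G_Q$ into $G_2$ in the same way. The exceptional set has measure at most $N^C\tau$, which is at most $1/N$ if $C_1$ is large.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Apply Proposition \ref{prop:supplement} with $\gamma/2$. We obtain a compact set $E_0$ on which $(p,h)$ and $(f,h)$ are $L_0$-bi-Lipschitz, where $L_0=\exp(C\gamma^{-(m+1)})\geq2/\gamma$.

For $y\in\RR^m$, let $Z_y=f(E_0\cap h^{-1}(y))$. This compact set is $L_0^2$-bi-Lipschitz equivalent to $p(E_0\cap h^{-1}(y))\subseteq\RR^n$. Fubini's theorem in the coordinates $(p,h)$ gives, for Borel $S\subseteq X$,
\begin{equation}\label{eq:fubini}
|E_0\cap f^{-1}(S)|\leq L_0^C\sup_y\HH^n(S\cap Z_y).
\end{equation}

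Let $N$ be an integer comparable to a large power of $L_0V$. Choose $Y_1,\dots,Y_N$ successively among the sets $Z_y$, each adding at least half of the largest possible amount of new $\HH^n$-measure. Their union $Y$ has measure at most $V$, so
$$\sup_y\HH^n(Z_y\setminus Y)\leq2V/N .$$
Proposition \ref{prop:embedding} gives a compact $Y'\subseteq Y$ and an $N^C$-bi-Lipschitz map $\varphi\colon Y'\to B(0,N^C)\subseteq\RR^n$. Put $E_1=E_0\cap f^{-1}(Y')$. By \eqref{eq:fubini},
$$|E_0\setminus E_1|\leq L_0^CV/N\leq c\gamma,$$
where $c$ is as small as we wish.

The map $g_1=(\varphi\circ f,h)$ is $N^C$-bi-Lipschitz on $E_1$. Apply Proposition \ref{prop:extension} to $g_1^{-1}$, with a large power of $N$ in place of $N$, and put $g=G^{-1}$. Then $g$ is an $N^C$-bi-Lipschitz homeomorphism. There is a compact $E\subseteq E_1$ with $|E_1\setminus E|\leq c\gamma$ on which $g$ and $g_1$ differ only in the last coordinate.

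Since $m\geq1$, it follows that $\pi\circ g=\varphi\circ f$ on $E$. Take $\Phi=\varphi^{-1}$. Subadditivity and \eqref{eq:content} give $\HH^{n,m}_\infty(f,Q_0\setminus E)<\gamma$. All the bi-Lipschitz constants are at most $(L_0V)^C$, as required. \qed

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

The example is a very fine zigzag. We add spikes of small total volume, which keep the images of the larger dyadic cubes from being small.

Let $t=C_2\gamma$, with $C_2$ a large constant, and let $K=\lfloor ct^{-(m+1)}\rfloor$. For $\xi\in[0,1]^{m+1}$ put
$$S(\xi)=\max_R\big(t\ell(R)-|\xi-c_R|\big)_+,\qquad z(\xi)=t\dist(\xi_1,2^{-K}\mathbb Z),$$
where $R$ ranges over the dyadic subcubes of $[0,1]^{m+1}$ of side at least $2^{-K}$. Let $u=\max(S,z)$. The set $\{S>0\}$ has measure $O((K+1)t^{m+1})$. So $A=\{S=0\}$ has measure at least $\frac34$ if $c$ and $t$ are small. Define
$$f(x',\xi)=c_0\,(x',u(\xi)),\qquad x'\in[0,1]^{n-1},$$
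with $c_0=c_0(n)$ so small that $f$ is $1$-Lipschitz and $\HH^n(f(Q_0))\leq1$. Put $A'=[0,1]^{n-1}\times A$.

For every dyadic $R\subseteq[0,1]^{m+1}$, the interval $u(R)$ has length at least
$$\tfrac t2\,|A\cap R|/\ell(R)^m .$$
Indeed, suppose that $R$ meets $A$. If $\ell(R)\geq2^{-K}$, then $u(c_R)\geq t\ell(R)$, while $u\leq t2^{-K-1}$ on $A$. If $\ell(R)<2^{-K}$, then on $A\cap R$ the function $u$ is an affine function of $\xi_1$ with slope $\pm t$.

It follows that $\HH^n_\infty(f(Q))\ell(Q)^m\gtrsim t|Q\cap A'|$ for all $Q\in\Delta$. Hence
$$\HH^{n,m}_\infty(f,G)\gtrsim t\,|G\cap A'|\qquad\text{for all }G\subseteq Q_0,$$
where $|\cdot|$ is outer measure. If $C_2$ is large, the sets $E_i$ in the statement must therefore cover $A'$ up to measure $\frac14$. One of them, say $E$, has $|E\cap A'|\geq1/(2M)$.

Let $g$ be the homeomorphism of Definition \ref{def:HS} for $E$, and let $h$ consist of its last $m$ components. Then $(f,h)\colon E\to\RR^d$ is $2C_{Lip}^2$-bi-Lipschitz. It maps $E\cap A'$ into $f(A')\times h(Q_0)$, a set of measure $O(2^{-K}C_{Lip}^m)$. Therefore
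$$\frac1{2M}\lesssim C_{Lip}^{2d+m}\,2^{-K}.$$
Since $K\approx\gamma^{-(m+1)}$, this gives $MC_{Lip}\geq\exp(c\gamma^{-(m+1)})$ for small $\gamma$. \qed

\end{document}
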